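# Short proofs of Fewster's theorems on endomorphisms of locally covariant quantum field theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fewster proved that a locally covariant quantum field theory has no proper endomorphisms and has a compact automorphism group, provided that in Minkowski space it satisfies standard axioms, is energy compact and has no accidental symmetries. We derive this theorem from two elementary lemmas. The proof does not need two of the original hypotheses, twisted locality and twisted duality. We also give a short proof of his classification of the endomorphisms of free scalar fields. That proof uses no states or representations, and it covers the previously excluded case of massless fields in two dimensions.

## 1. Previous results and what is new

A locally covariant theory is a functor from spacetimes to algebras [BFV]. Fewster [F] proposed its automorphism group as the global gauge group. His main result, [F, Theorem 4.6], states that under nine assumptions every endomorphism is an automorphism and the automorphism group is compact. Compactness of the Minkowski gauge group was known earlier under other hypotheses [DHR, DL].

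In [F, Theorem 5.4] he also classified the endomorphisms of free scalar fields. That result is restricted to endomorphisms preserving the states with distributional correlation functions, and it excludes massless fields in dimension two. The method was later applied to fields with sources [FS]. I know of no simpler proofs of these two theorems than those in [F].

**Theorem A** below has all the conclusions of [F, Theorem 4.6], under fewer hypotheses. The proof removes two substantial parts of the original argument.

1. An endomorphism gives a unitary $T$ with $T\mathcal R T^*\subset\mathcal R$ for each local von Neumann algebra $\mathcal R$. In [F], the reverse inclusion comes from twisted locality, twisted duality for a class of diamonds, and additivity over that class. We observe that $T^{-1}$ is a strong limit of nonnegative powers of $T$, which gives the reverse inclusion at once.
2. To transfer compactness from Minkowski space to all spacetimes, [F, Appendix B] compares five topologies in four propositions. We replace this by a second application of the lemma which shows that an endomorphism is determined in Minkowski space.

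**Theorem B** contains [F, Theorem 5.4] and removes both of its restrictions. It gives the purely algebraic classification asked for in a footnote of [F, §5.2]. The original proof uses the Fock representation, the spectrum of the mass operator, normal ordering, the derivative of the relative Cauchy evolution, and a classification of maps preserving the stress-energy tensor. Ours uses a partition of unity and an energy estimate.

**Credit.** Parts (a) and (b) of Lemma 1 are essentially [F, Lemma 4.1], and the recurrence argument behind them is classical [FH]. Lemma 2 is a version of the deformation, or "rigidity", argument of [F, Theorem 2.6] and [FV3]. The construction of $T$ and the removal of a phase in Section 4 follow [F]. Lemma 3 is due to Meisters [M]. All of these are proved here.

No result of [F] is assumed. The outside inputs are textbook facts, the geometric deformation theorem stated in Section 3, and the standard construction of the free field recalled in Section 5.

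## 2. Setting and main theorem

The category $\mathsf{Loc}$ consists of oriented, time-oriented, globally hyperbolic spacetimes of a fixed dimension $n\ge2$ with finitely many components. Its morphisms are isometric embeddings that preserve both orientations and have causally convex image. A morphism is *Cauchy* if its image contains a Cauchy surface. Minkowski space is denoted $M_0$.

A *region* $O\subset M$ is a nonempty, open, causally convex set with finitely many components. It is itself a spacetime, written $M|_O$. *Truncated multi-diamonds* are defined in [FV1, §2.3]. We need only that they are relatively compact regions, that they cover $M$, and that each has a Cauchy surface diffeomorphic to a finite disjoint union of open balls.

A *theory* $\mathscr X=(\mathscr F,\gamma,\mathscr S)$ consists of:

- a functor $\mathscr F$ from $\mathsf{Loc}$ to unital $C^*$-algebras with injective unital $*$-homomorphisms;
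- an involutive natural automorphism $\gamma$ of $\mathscr F$, the grading;
- convex, $\gamma$-invariant sets $\mathscr S(M)$ of states on $\mathscr F(M)$, closed under the operations $\omega\mapsto\omega(B^*\,\cdot\,B)/\omega(B^*B)$, with $\mathscr F(\psi)^*\mathscr S(N)\subset\mathscr S(M)$ for every $\psi:M\to N$.

We write $\mathscr F(M;O)$ for the image of $\mathscr F(M|_O)$ in $\mathscr F(M)$.

An *endomorphism* $\eta$ of $\mathscr X$ is a family of injective unital $*$-endomorphisms $\eta_M$ of $\mathscr F(M)$ that commute with $\gamma_M$, satisfy $\eta_M^*\mathscr S(M)\subset\mathscr S(M)$, and are natural:
$$\eta_N\circ\mathscr F(\psi)=\mathscr F(\psi)\circ\eta_M\qquad(\psi:M\to N).$$
In particular,
$$\eta_M\big(\mathscr F(M;O)\big)\subset\mathscr F(M;O).\tag{1}$$
The *natural weak topology* on $\operatorname{Aut}\mathscr X$ is the weakest group topology in which all the functions $\eta\mapsto\omega(\eta_MA)$ are continuous, for $M\in\mathsf{Loc}$, $A\in\mathscr F(M)$ and $\omega\in\mathscr S(M)$.

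The hypotheses are as follows.

**(H1)** The theory has three properties in all spacetimes.

- *Timeslice.* If $\psi:M\to N$ is Cauchy, then $\mathscr F(\psi)$ is bijective and $\mathscr F(\psi)^*\mathscr S(N)=\mathscr S(M)$.
- *Additivity.* The algebras $\mathscr F(M;D)$, with $D$ a truncated multi-diamond, generate $\mathscr F(M)$.
- *Local quasi-equivalence.* If $\omega,\omega'\in\mathscr S(M)$ and $O$ is a relatively compact region, then $\omega$ agrees on $\mathscr F(M;O)$ with a density-matrix state of the GNS representation $\pi_{\omega'}$.

**(H2)** Exactly one state $\omega_0\in\mathscr S(M_0)$ is invariant under the proper orthochronous Poincaré group. Its GNS representation $(\mathcal H,\pi,\Omega)$ is faithful and irreducible. We put $\mathcal R(O)=\pi(\mathscr F(M_0;O))''$.

**(H3)** The Poincaré representation $U(\Lambda)\pi(A)\Omega=\pi(\mathscr F(\Lambda)A)\Omega$ is strongly continuous and has Hamiltonian $H\ge0$. The vector $\Omega$ is cyclic for every $\pi(\mathscr F(M_0;O))$.

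**(H4)** *Energy compactness.* For some region $O_0$ and some $\beta>0$, the set
$$\{e^{-\beta H}W\Omega:\ W\in\mathcal R(O_0),\ W^*W=1\}$$
is relatively compact. By shrinking $O_0$, we may take it to be a double cone.

**(H5)** For each compactly supported, globally hyperbolic perturbation $h$ of the Minkowski metric, the relative Cauchy evolution $\operatorname{rce}[h]$ is implemented in $\pi$ by a unitary $V(h)$ with $\langle\Omega,V(h)\Omega\rangle\ne0$.

All we use about the automorphism $\operatorname{rce}[h]$ of $\mathscr F(M_0)$ is that, by definition [BFV, FV1], it is a composite of maps $\mathscr F(\psi)^{\pm1}$ with $\psi$ Cauchy. By naturality it commutes with $\eta_{M_0}$ for every endomorphism $\eta$.

Let $G_{\max}$ be the group of unitaries $T$ that fix $\Omega$, commute with every $U(\Lambda)$, and satisfy $T\mathcal R(O)T^*=\mathcal R(O)$ for all connected, relatively compact regions $O$. Let $G_{\rm rce}$ be the subgroup commuting with every $V(h)$.

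**(H6)** *No accidental symmetries.* For every $T\in G_{\rm rce}$ there is $\zeta\in\operatorname{Aut}\mathscr X$ with $T\pi(A)\Omega=\pi(\zeta_{M_0}A)\Omega$ for all $A\in\mathscr F(M_0)$.

These hypotheses are contained in assumptions (1)–(6), (8) and (9) of [F, §4]. We have omitted twisted locality and the whole of assumption (7), twisted duality.

**Theorem A.** *Assume (H1)–(H6). Then*
$$\operatorname{End}\mathscr X=\operatorname{Aut}\mathscr X\cong G_{\rm rce},$$
*with the isomorphism $\rho$ given by $\rho(\eta)\pi(A)\Omega=\pi(\eta_{M_0}A)\Omega$. The groups $G_{\max}$ and $G_{\rm rce}$ are compact in the strong operator topology. The group $\operatorname{Aut}\mathscr X$ is compact in the natural weak topology, and $\rho$ is a homeomorphism.*

## 3. Two lemmas

We use the following standard fact several times. If unitaries $T_j$ converge strongly to a unitary $T$, then $T_jXT_j^*\to TXT^*$ strongly for every bounded operator $X$.

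**Lemma 1.** *Let $K$ be a compact subset of a Hilbert space $\mathcal H$, with dense linear span. Let $G_K$ be the set of linear isometries $T:\mathcal H\to\mathcal H$ with $TK\subset K$.*

*(a) $G_K$ is compact and metrizable in the strong topology.*

*(b) Every $T\in G_K$ is unitary.*

*(c) If $T\in G_K$ and $T\mathcal RT^*\subset\mathcal R$ for a von Neumann algebra $\mathcal R$, then $T\mathcal RT^*=\mathcal R$.*

*Proof.* Let $K_0$ be a countable dense subset of $K$. A net of isometries converges strongly if and only if it converges on $K_0$. A strong limit of elements of $G_K$ lies in $G_K$. Thus restriction to $K_0$ identifies $G_K$ with a closed subset of the compact metrizable space $K^{K_0}$. This proves (a).

Given $T\in G_K$, choose $n_1<n_2<\cdots$ such that $T^{n_j}$ converges strongly. Put $m_j=n_{j+1}-n_j\ge1$. For every $\xi\in\mathcal H$,
$$\|T^{m_j}\xi-\xi\|=\|T^{n_{j+1}}\xi-T^{n_j}\xi\|\longrightarrow0.$$
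So the range of $T$, which is closed, is also dense. This proves (b).

It follows that $T^{m_j-1}\to T^*$ strongly. In the situation of (c), every $X\in\mathcal R$ therefore satisfies
$$T^*XT=\lim_jT^{m_j-1}X(T^{m_j-1})^*\in\mathcal R.\qquad\blacksquare$$

The second lemma uses a purely geometric fact.

**Deformation theorem** ([FNW]; in this form [FV1, Proposition 2.4]). *If the Cauchy surfaces of $M$ and $N$ are related by an orientation-preserving diffeomorphism, there is a chain of Cauchy morphisms $M\leftarrow M_1\to M_2\leftarrow M_3\to N$.*

For the next lemma, $\mathscr F$ may be any additive functor to unital $*$-algebras or $C^*$-algebras, with injective morphisms, that sends Cauchy morphisms to isomorphisms. A *subtheory* of $\mathscr F$ is a family of unital $*$-subalgebras $\mathscr C(M)\subset\mathscr F(M)$, closed in the $C^*$ case, such that
$$\mathscr F(\psi)\mathscr C(M)\subset\mathscr C(N)\quad\text{for all }\psi:M\to N,\quad\text{with equality if $\psi$ is Cauchy.}$$
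Call $\mathscr C$ *full on $M$* if $\mathscr C(M)=\mathscr F(M)$.

**Lemma 2.** *A subtheory that is full on every region of $M_0$ is full on every spacetime. In particular, two natural endomorphisms of $\mathscr F$ that agree on $M_0$ are equal.*

*Proof.* Let $D\subset M$ be a truncated multi-diamond with $k$ components. By the deformation theorem, Cauchy morphisms connect $M|_D$ to a union of $k$ spacelike separated double cones in $M_0$. Fullness passes in both directions along a Cauchy morphism, so $\mathscr C$ is full on $M|_D$. Hence $\mathscr C(M)$ contains every $\mathscr F(M;D)$, and additivity gives $\mathscr C(M)=\mathscr F(M)$.

For the second assertion, take $\mathscr C(M)=\{A:\eta_MA=\eta'_MA\}$. By naturality and injectivity, $A\in\mathscr C(M)$ if and only if $\mathscr F(\psi)A\in\mathscr C(N)$. So $\mathscr C$ is a subtheory, and it is full on every region of $M_0$. $\blacksquare$

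## 4. Proof of Theorem A

Let $K$ be the closure of the set in (H4). Let $K'\subset K$ be the closure of
$$\{e^{-\beta H}\pi(W)\Omega:\ W\in\mathscr F(M_0;O_0)\text{ unitary}\}.$$
Both sets are compact. Both have dense span, because unitaries span a unital $C^*$-algebra, $\Omega$ is cyclic, and $e^{-\beta H}$ is bounded with dense range.

**Step 1. Every endomorphism is implemented by an element of $G_{\rm rce}$.**

Let $\eta\in\operatorname{End}\mathscr X$. By naturality, $\eta_{M_0}$ commutes with the Poincaré action. So $\omega_0\circ\eta_{M_0}$ is an invariant state in $\mathscr S(M_0)$, and it equals $\omega_0$ by (H2). Hence
$$T\pi(A)\Omega=\pi(\eta_{M_0}A)\Omega$$
defines an isometry $T=\rho(\eta)$. It fixes $\Omega$ and satisfies $T\pi(A)=\pi(\eta_{M_0}A)T$. It commutes with every $U(\Lambda)$, and hence with $e^{-\beta H}$.

By (1), $TK'\subset K'$. So $T$ is unitary by Lemma 1(b), and
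$$T\pi(A)T^*=\pi(\eta_{M_0}A).\tag{2}$$
By (1) and (2), $T\mathcal R(O)T^*\subset\mathcal R(O)$ for every region $O$. Lemma 1(c) gives equality, so $T\in G_{\max}$.

Since $\eta_{M_0}$ commutes with $\operatorname{rce}[h]$, the unitaries $TV(h)$ and $V(h)T$ implement the same map. By irreducibility, $TV(h)=cV(h)T$ for a scalar $c$. Taking vacuum expectation values and using (H5) gives $c=1$. Thus $T\in G_{\rm rce}$.

**Step 2. $\operatorname{End}\mathscr X=\operatorname{Aut}\mathscr X\cong G_{\rm rce}$.**

The map $\rho:\operatorname{End}\mathscr X\to G_{\rm rce}$ is multiplicative. It is injective by (2), faithfulness of $\pi$ and Lemma 2. By (H6), its restriction to $\operatorname{Aut}\mathscr X$ is already surjective. Hence every endomorphism is an automorphism, and $\rho$ is a group isomorphism.

**Step 3. $G_{\max}$ and $G_{\rm rce}$ are compact.**

By its definition, $G_{\max}\subset G_K$. Let $T$ be a strong limit of elements of $G_{\max}$. Then $T\in G_K$, so $T$ is unitary. It fixes $\Omega$, commutes with every $U(\Lambda)$, and satisfies $T\mathcal R(O)T^*\subset\mathcal R(O)$ for all connected, relatively compact regions $O$. By Lemma 1(c), $T\in G_{\max}$.

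Thus $G_{\max}$ is closed in $G_K$, and so is compact and metrizable. The same holds for its closed subgroup $G_{\rm rce}$.

**Step 4. The natural weak topology.**

Suppose $\rho(\eta_j)\to\rho(\eta)$ strongly. For $A\in\mathscr F(M)$, put $X_j=\eta_{j,M}A-\eta_MA$. Let $\mathscr C(M)$ be the set of those $A$ for which
$$\omega(X_j^*X_j+X_jX_j^*)\longrightarrow0\tag{3}$$
holds for every $\omega\in\mathscr S(M)$. We apply Lemma 2 to $\mathscr C$.

*$\mathscr C$ is a subtheory.* The set $\mathscr S(M)$ is closed under operations, and $\|X_j\|\le2\|A\|$. So $A\in\mathscr C(M)$ means exactly that $\pi_\omega(\eta_{j,M}A)\to\pi_\omega(\eta_MA)$ in the strong-$*$ topology for every $\omega\in\mathscr S(M)$. Since all the maps involved are contractive $*$-homomorphisms, this condition is preserved by linear combinations, products, adjoints and norm limits. Thus $\mathscr C(M)$ is a unital $C^*$-subalgebra. The required behaviour under $\mathscr F(\psi)$ follows from naturality and the inclusion $\mathscr F(\psi)^*\mathscr S(N)\subset\mathscr S(M)$, which is an equality when $\psi$ is Cauchy.

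*$\mathscr C$ is full on each $L=M_0|_O$.* Let $\iota:L\to M_0$ be the inclusion, and put $\omega_L=\omega_0\circ\mathscr F(\iota)\in\mathscr S(L)$. For $A\in\mathscr F(L)$ and $Y=\pi(\mathscr F(\iota)A)$, equation (2) gives
$$\pi(\mathscr F(\iota)X_j)=\rho(\eta_j)Y\rho(\eta_j)^*-\rho(\eta)Y\rho(\eta)^*\longrightarrow0$$
in the strong-$*$ topology. Now $\pi_{\omega_L}$ is a subrepresentation of $\pi\circ\mathscr F(\iota)$, and the $X_j$ are bounded. So (3) holds for every density-matrix state of $\pi_{\omega_L}$.

If $A\in\mathscr F(L;D)$ for a truncated multi-diamond $D$ of $L$, then $X_j\in\mathscr F(L;D)$ by (1). Local quasi-equivalence then gives (3) for every $\omega\in\mathscr S(L)$. By additivity, $\mathscr C(L)=\mathscr F(L)$.

*Conclusion.* By Lemma 2, (3) holds for all $M$, $A$ and $\omega$. The Cauchy–Schwarz inequality gives $\omega(\eta_{j,M}A)\to\omega(\eta_MA)$.

The strong topology, pulled back by $\rho$, is therefore a compact metrizable group topology in which all the functions $\eta\mapsto\omega(\eta_MA)$ are continuous. The natural weak topology is coarser, so it is compact. It is also Hausdorff, because the states obtained from $\omega_0$ by operations separate the elements of $\mathscr F(M_0)$, and $\eta_{M_0}$ determines $\eta$. A Hausdorff topology coarser than a compact one equals it, so $\rho$ is a homeomorphism. $\blacksquare$

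## 5. Free scalar fields

Let $\mu$ be a nonnegative diagonal $\kappa\times\kappa$ matrix, in which the mass $m$ occurs $\nu(m)$ times. We recall the standard construction of the corresponding theory; see [FV2].

Let $\mathscr L(M)$ be the space of smooth $\mathbb C^\kappa$-valued solutions of $(\Box+\mu^2)\phi=0$ with compactly supported Cauchy data, and let $\sigma$ be its symplectic form. The causal propagator $E_M:C_0^\infty(M;\mathbb C^\kappa)\to\mathscr L(M)$ is onto and has kernel $(\Box+\mu^2)C_0^\infty$. Morphisms act by $\mathscr L(\psi)E_Mf=E_N\psi_*f$.

The field algebra $\mathscr F(M)$ is the unital $*$-algebra with generators $\Phi(\phi)$, linear in $\phi\in\mathscr L(M)$, and relations
$$\Phi(\phi)^*=\Phi(\bar\phi),\qquad[\Phi(\phi),\Phi(\phi')]=i\sigma(\phi,\phi')1.\tag{4}$$
Symmetric ordering identifies it, as a vector space, with the algebraic symmetric tensor space:
$$\mathscr F(M)=\bigoplus_{k\ge0}\mathscr L(M)^{\odot k},\qquad\mathscr F(\psi)=\bigoplus_{k\ge0}\mathscr L(\psi)^{\odot k}.\tag{5}$$
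The functor $\mathscr F$ sends Cauchy morphisms to isomorphisms. It is additive, as a partition of unity applied to $f$ shows. So Lemma 2 applies.

Let $G(\nu)$ consist of the pairs $(R,\ell)$, where $R\in \mathrm O(\kappa)$ commutes with $\mu$ and $\ell$ is a real row vector with $\ell\mu=0$. The product is $(R,\ell)(R',\ell')=(RR',\ell R'+\ell')$. Thus
$$G(\nu)=\Big(\prod_m\mathrm O(\nu(m))\Big)\ltimes\mathbb R^{\nu(0)}.$$
Consider the assignment
$$\zeta(R,\ell)_M\,\Phi(E_Mf)=\Phi(RE_Mf)+\Big(\int_M\ell f\,d\mathrm{vol}\Big)1.\tag{6}$$
It is well defined, because the integral vanishes on $\ker E_M$. It respects (4) and is natural in $M$. Direct substitution shows that $\zeta:G(\nu)\to\operatorname{Aut}\mathscr F$ is an injective homomorphism.

**Theorem B.** *In every dimension $n\ge2$ and for all masses, every natural endomorphism of $\mathscr F$ has the form $\zeta(R,\ell)$. Hence $\operatorname{End}\mathscr F=\operatorname{Aut}\mathscr F\cong G(\nu)$.*

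The maps (6) preserve the class of states with distributional correlation functions. So Theorem B implies [F, Theorem 5.4].

Because we assume no continuity, we need the following fact.

**Lemma 3** (Meisters [M]). *Every translation-invariant linear functional on $C_0^\infty(\mathbb R^n)$ is a multiple of the integral.*

*Proof.* A test function with integral zero is a sum of partial derivatives of test functions. It therefore suffices to write $f=\partial_jg$ as a sum of differences of translates. Write $s=x_j$ and suppress the other variables.

Let $Pf(s)=\sum_{k\in\mathbb Z}f(s+k)=\sum_lc_le^{2\pi ils}$. Then $c_0=0$. Since $|e^{2\pi il\sqrt2}-1|\ge c/|l|$ for some $c>0$ and all $l\ne0$, the function
$$w(s)=\sum_{l\ne0}\frac{c_le^{2\pi ils}}{e^{2\pi il\sqrt2}-1}$$
is smooth. It has compact support in the other variables, and $w(s+\sqrt2)-w(s)=Pf(s)$.

Choose $\theta\in C_0^\infty(\mathbb R)$ with $P\theta=1$. Put $a=\theta w$ and $v(s)=f(s)-a(s+\sqrt2)+a(s)$. Then $Pv=0$, so $b(s)=\sum_{k\ge0}v(s+k)$ is a test function, and
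$$f(s)=\big[a(s+\sqrt2)-a(s)\big]+\big[b(s)-b(s+1)\big].\qquad\blacksquare$$

*Proof of Theorem B.* Let $\eta\in\operatorname{End}\mathscr F$ and $d=n-1$. Identify a solution $\phi$ on $M_0$ with its Cauchy data
$$u=(q,p)=(\phi,\partial_t\phi)|_{t=0}\in\mathcal V:=C_0^\infty(\mathbb R^d;\mathbb C^{2\kappa}).$$
Then $\sigma(u,u')=\int(q\cdot p'-p\cdot q')$.

**Step 1. $\eta$ is affine in the field.**

Let $\Psi_k(u)$ be the degree-$k$ component of $\eta_{M_0}\Phi(u)$ in (5). It is linear in $u$. For $k\ge1$ we regard it as a smooth tensor-valued function on $(\mathbb R^d)^k$.

Let $B\subset\mathbb R^d$ be an open ball, and let $\mathcal V_B$ be the space of data supported in $B$. The local algebra of the double cone over $B$ is $\bigoplus_k\mathcal V_B^{\odot k}$. So (1) gives
$$\operatorname{supp}u\subset B\quad\Longrightarrow\quad\operatorname{supp}\Psi_k(u)\subset B^k.\tag{7}$$

Let $k\ge2$ and $x_1\ne x_2$. By a partition of unity, any $u$ is a finite sum of data supported in balls of diameter less than $|x_1-x_2|$. By (7), $\Psi_k(u)(x_1,\dots,x_k)=0$. Thus the smooth function $\Psi_k(u)$ vanishes on a dense set, and so vanishes identically. Consequently
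$$\eta_{M_0}\Phi(u)=\Phi(Su)+\alpha(u)1$$
for linear maps $S:\mathcal V\to\mathcal V$ and $\alpha:\mathcal V\to\mathbb C$.

If $x\notin\operatorname{supp}u$, we can split $u$ into pieces supported in balls that avoid $x$. So (7) with $k=1$ gives
$$\operatorname{supp}Su\subset\operatorname{supp}u.\tag{8}$$
By (4), $S$ is symplectic, and both $S$ and $\alpha$ commute with complex conjugation. By naturality, $S$ commutes with spacetime translations and $\alpha$ is translation invariant.

**Step 2. $S$ is a constant orthogonal matrix.**

We use a cutoff argument in the spirit of Peetre's theorem [P]. The energy norm on $\mathcal V$ is given by
$$\|u\|_e^2=\int\big(|p|^2+|\nabla q|^2+|\mu q|^2\big)=\frac{d}{dt}\Big|_{t=0}\sigma(\tau_t\phi,\bar\phi),$$
where $(\tau_t\phi)(s,x)=\phi(s+t,x)$. The last expression shows that $S$ preserves this norm. Spatial difference quotients converge in this norm, so $S$ commutes with $\partial_1,\dots,\partial_d$.

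Let $Qu$ be the $q$-component of $Su$. We claim that $q(0)=0$ implies $(Qu)(0)=0$. Choose a smooth $\chi$ supported in the unit ball and equal to $1$ near $0$. For $0<r\le1$, put $u_r=\chi(\cdot/r)u$. Write $\partial'=\partial_2\cdots\partial_d$, which is the identity if $d=1$.

By (8), $Qu_r$ is supported in the ball of radius $r$ and agrees with $Qu$ at $0$. The fundamental theorem of calculus and the Cauchy–Schwarz inequality give
$$|(Qu)(0)|\le\|\partial_1\partial'Qu_r\|_{L^1}\le Cr^{d/2}\|S\partial'u_r\|_e=Cr^{d/2}\|\partial'u_r\|_e.$$
Since $q(0)=0$, the derivatives of $\chi(\cdot/r)q$ of order at most $d$ are $O(r^{1-d})$. So are the derivatives of $\chi(\cdot/r)p$ of order $d-1$. Hence $\|\partial'u_r\|_e=O(r^{1-d/2})$, and $|(Qu)(0)|=O(r)$. Letting $r\to0$ proves the claim.

By the claim, $(S\phi)(0)=R\phi(0)$ for some matrix $R$. Since $S$ commutes with spacetime translations, $S\phi=R\phi$ everywhere. The matrix $R$ is real because $S$ commutes with conjugation, and orthogonal because $S$ is symplectic. It commutes with $\mu^2$, and hence with $\mu$, because $R\phi$ is a solution whenever $\phi$ is.

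**Step 3. The constant term.**

Apply Lemma 3 to each component of $f\mapsto\alpha(E_{M_0}f)$. This gives $\alpha(E_{M_0}f)=\int\ell f$ for a row vector $\ell$, which is real because $\alpha$ commutes with conjugation. The identity $E_{M_0}(\Box+\mu^2)=0$ gives $\ell\mu^2=0$, so $\ell\mu=0$.

Thus $(R,\ell)\in G(\nu)$ and $\eta_{M_0}=\zeta(R,\ell)_{M_0}$. By Lemma 2, $\eta=\zeta(R,\ell)$. $\blacksquare$
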